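\documentclass[11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Simple Low Degree Spanners of the Hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nenadov--Sawhney--Sudakov--Wagner proved that the hypercube $Q_n$ has a spanning subgraph of diameter $n$ and maximum degree at most $120$. In this note we give a short, self-contained proof of their theorem, with $24$ in place of $120$.

The same tool gives a $2$-additive spanner of $Q_n$ with maximum degree at most $16n/\ln n$ for large $n$. This removes the iterated logarithm from their second theorem and is best possible up to the constant.
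\end{abstract}

\section{Introduction}

The hypercube $Q_n$ is the graph on $\F_2^n$ in which each vertex $x$ is adjacent to $x+e_1,\ldots,x+e_n$, where the $e_i$ are the standard basis vectors. We refer to the step from $x$ to $x+e_i$ as \emph{flipping} coordinate $i$. The use of $Q_n$ as a communication network motivates the search for sparse subgraphs in which distances remain small; see~\cite{survey} for background.

Both the degree and the diameter of $Q_n$ equal $n$. Erd\H{o}s--Hamburger--Pippert--Weakley asked whether the former can be reduced to a constant at no cost in the latter.

\begin{question}[Erd\H{o}s--Hamburger--Pippert--Weakley~\cite{EHPW}]
Is there a constant $C$ such that every $Q_n$ has a spanning subgraph of diameter $n$ and maximum degree at most $C$?
\end{question}

The main theorem of Nenadov--Sawhney--Sudakov--Wagner~\cite{NSSW} says that one can take $C=120$. Our main purpose is to give a simpler proof, which also lowers the constant.

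\begin{theorem}\label{thm:main}
For every $n$, the hypercube $Q_n$ has a spanning subgraph of diameter $n$ and maximum degree at most $24$.
\end{theorem}

The proof in~\cite{NSSW} builds nearly perfect codes from perfect ones, uses them to cover a cube by antipodal cycles with bounded overlap, and places such a cover on each of four large blocks of coordinates. Two vertices are joined by walking along cycles in two of the blocks, adjusting the other coordinates on the way. Such a walk flips its whole block, including the coordinates that were already correct. The blocks are therefore ranked anew for each pair of vertices, so that the loss on two of them is offset by a gain on the other two.

We keep from~\cite{NSSW} the idea of two walks, in each of which steps in one set of coordinates give access to the others. The new point is to use many blocks of bounded size, and to let the walk advance by flipping \emph{any one} coordinate of the current block. Steps are then wasted only in blocks that need no change at all. Such a block costs two steps and has at least two coordinates, so there is no loss to offset. The code and covering lemmas are replaced by the single formula~\eqref{eq:clock}.

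The same formula is useful for additive spanners. A spanning subgraph $G$ of $Q_n$ is a \emph{$k$-additive spanner} if $\dist_G(x,y)\le \dist_{Q_n}(x,y)+k$ for all $x,y$, and $\Delta_{k,\infty}(n)$ denotes the least maximum degree of such a subgraph. For fixed $k\ge1$ and large $n$ it is known that
\[
e^{-4k}\frac{n}{\ln n}\le \Delta_{2k,\infty}(n)\le 10^{4k}\frac{n}{\ln n}\ln^{(k+1)}n,
\]
where $\ln^{(k+1)}$ is the logarithm iterated $k+1$ times. The lower bound is due to Arizumi--Hamburger--Kostochka~\cite{AHK}. The upper bound is the second theorem of~\cite{NSSW}, proved by iterating a construction from~\cite{AHK}. We obtain a stronger bound without iteration.

\begin{theorem}\label{thm:main2}
For all sufficiently large $n$, the hypercube $Q_n$ has a $2$-additive spanner of maximum degree at most $16n/\ln n$.
\end{theorem}

Thus $\Delta_{2k,\infty}(n)$ has order $n/\ln n$ for every fixed $k\geq 1$.

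Section~\ref{sec:main} contains the whole proof of Theorem~\ref{thm:main}, and Section~\ref{sec:main2} that of Theorem~\ref{thm:main2}. We close with some questions in Section~\ref{sec:concl}.

\section{A bounded degree subgraph of diameter $n$}\label{sec:main}

Let $A_j$, $j\in\Z_m$, be disjoint subsets of $[n]=\{1,\ldots,n\}$. A \emph{clock} for these sets is a map $p:\F_2^n\to\Z_m$ with the following two properties.
\begin{itemize}
\item If $i$ lies in none of the sets $A_j$, then $p(x+e_i)=p(x)$.
\item If $p(x)=j$ and $i\in A_j$, then $p(x+e_i)=j+1$.
\end{itemize}

\begin{lemma}\label{lem:clock}
If $m=2^r$, then any disjoint sets $A_j\subseteq[n]$, $j\in\Z_m$, have a clock.
\end{lemma}

\begin{proof}
List the vectors of $\F_2^r$ as $v_j$, $j\in\Z_m$, in any order, and define $p(x)$ by
\begin{equation}\label{eq:clock}
v_{p(x)}=\sum_{j\in\Z_m}\ \sum_{i\in A_j}x_i\,(v_j+v_{j+1}).
\end{equation}
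Coordinates outside the sets $A_j$ do not appear in the sum. Flipping a coordinate of $A_j$ adds $v_j+v_{j+1}$ to it, which turns $v_j$ into $v_{j+1}$.
\end{proof}

The sum in~\eqref{eq:clock} is a variant of the syndrome of the Hamming code~\cite{Hamming}. When the $A_j$ are singletons, following the clock traces out antipodal cycles of the kind used in~\cite{NSSW} and, in work on decompositions of the cube, in~\cite{MR,TWB}. The idea of letting a position on a cycle determine which coordinates may be flipped goes back to the cube-connected cycles of Preparata--Vuillemin~\cite{PV}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $n\le3$, take $Q_n$ itself. Otherwise let $m$ be the power of two with $4m\le n<8m$, and partition $[n]$ into $2m$ blocks $A_j,B_j$, $j\in\Z_m$, each of size $2$, $3$ or $4$. Let $p$ be a clock for the $A_j$ and $q$ a clock for the $B_j$. Define $G$ by the following rule:
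\begin{center}
\emph{keep an edge with direction in $A_j\cup B_j$ if and only if $p$ or $q$ equals $j$ at one of its ends.}
\end{center}

We first bound the degree. Suppose that the edge $\{x,x+e_i\}$ is kept on account of $p$. If $i\in B_j$ then $p(x)=j$, and if $i\in A_j$ then $p(x)\in\{j,j+1\}$. So $i$ lies in one of the three blocks $B_{p(x)}$, $A_{p(x)}$, $A_{p(x)-1}$. Likewise $q$ accounts for at most three blocks, and $x$ has degree at most $6\cdot4=24$.

We now bound the distance between two vertices $x$ and $y$. For each block, list its coordinates on which $x$ and $y$ differ; if there are none, list one of its coordinates twice. Each list is nonempty and no longer than the size of its block, so there are at most $n$ entries in total. Flipping all the entries, in any order, takes $x$ to $y$. It remains to find an order that uses only edges of $G$. Mark one entry in each list, start at $x$, and proceed in two rounds.
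\begin{enumerate}
\item Repeat $m$ times: with $j$ the current value of $p$, flip the unmarked entries of $B_j$ and then the marked entry of $A_j$.
\item Repeat $m$ times: with $j$ the current value of $q$, flip the unmarked entries of $A_j$ and then the marked entry of $B_j$.
\end{enumerate}
In the first round, the flips in $B_j$ leave $p$ equal to $j$, and the flip in $A_j$ advances it to $j+1$. Hence every step is an edge of $G$, and $j$ takes each value in $\Z_m$ exactly once. The same holds in the second round, with $q$ in place of $p$. Every entry is therefore used exactly once, and $\dist_G(x,y)\le n$. As antipodal vertices are at distance $n$ already in $Q_n$, the diameter of $G$ is exactly $n$.
\end{proof}

\section{A $2$-additive spanner of the hypercube}\label{sec:main2}

To prove Theorem~\ref{thm:main2} we find a small family of low degree subgraphs such that every distance is preserved exactly by one of them. We then combine these as in~\cite{AHK,NSSW}, letting a Hamming code on a few reserved coordinates select the subgraph. Throughout, $n$ is sufficiently large and $m$ is the power of two with $\frac13\ln n<m\le\frac23\ln n$.

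Say that a partition $(C_0,\ldots,C_{m-1})$ of $[n]$ \emph{spreads} a set $S$ of size $s\le m$ if each of $C_0,\ldots,C_{s-1}$ contains exactly one element of $S$. The first lemma is the usual random construction of perfect hash families, as in~\cite{AYZ,FK}.

\begin{lemma}\label{lem:hash}
There are $T=\lceil n^{0.7}\rceil$ partitions of $[n]$, each into $m$ parts of size at most $2n/m$, such that every nonempty subset of $[n]$ of size at most $m$ is spread by one of them.
\end{lemma}

\begin{proof}
Choose $T$ partitions by assigning coordinates to parts uniformly and independently at random. One partition spreads a given set of size $s$ with probability $s!/m^s\ge e^{-m}\ge n^{-2/3}$. There are at most $n^m$ sets, so the probability that one of them is never spread is at most $n^m\exp(-n^{1/30})=o(1)$. By Chebyshev's inequality a given part has size more than $2n/m$ with probability at most $m/n$. The probability that some part is too large is thus at most $Tm^2/n=o(1)$.
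\end{proof}

\begin{lemma}\label{lem:family}
There is a family of at most $n^{3/4}$ spanning subgraphs of $Q_n$, each of maximum degree at most $15n/\ln n+1$, such that for all $x,y$ some member $H$ satisfies $\dist_H(x,y)=\dist_{Q_n}(x,y)$.
\end{lemma}

\begin{proof}
Split $[n]$ into consecutive intervals $I_1,\ldots,I_m$ of size at most $\lceil n/m\rceil$. Choose a partition $(C_j)_{j\in\Z_m}$ from Lemma~\ref{lem:hash} and an index $t\in[m]$, and put $A_j=C_j\cap(I_1\cup\cdots\cup I_t)$. Adding any constant vector to the right side of~\eqref{eq:clock} still gives a clock for the $A_j$. We obtain $m$ clocks in this way, and each vertex is mapped to $0$ by one of them. For each such clock $p$, form a graph $H$ by joining every $x$ to $x+e_i$ for all $i\in C_{p(x)}\cup I_t$.

Over all choices this gives at most $Tm^2\le n^{3/4}$ graphs. As in Section~\ref{sec:main}, every edge of $H$ at $x$ has its direction in $C_{p(x)}\cup C_{p(x)-1}\cup I_t$. So the maximum degree is at most $5n/m+1\le 15n/\ln n+1$.

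Now let $x\ne y$, and let $D$ be the set of coordinates on which they differ. Let $S$ consist of the $s=\min(|D|,m)$ smallest elements of $D$. Take the graph $H$ given by a partition that spreads $S$, the index $t$ with $\max S\in I_t$, and the clock with $p(x)=0$. Put $R=D\cap(I_{t+1}\cup\cdots\cup I_m)$.

Starting from $x$, for $j=0,\ldots,s-1$ in turn, flip the coordinates in $R\cap C_j$ and then the unique coordinate in $S\cap C_j$. The former leave $p$ equal to $j$, and the latter lies in $A_j$ and advances $p$ to $j+1$. So these steps are edges of $H$. They flip all of $S$, and also all of $R$, since $R$ is empty unless $s=m$. The remaining coordinates of $D$ lie in $I_t$, and can be flipped at any vertex of $H$. We thus reach $y$ in $|D|$ steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Choose $\ell=2^b$ with $n^{3/4}\le\ell<2n^{3/4}$, and write the vertices of $Q_n$ as pairs $(u,x)$ with $u\in Q_\ell$ and $x\in Q_{n-\ell}$. Index the coordinates of $u$ by the vectors $w\in\F_2^b$, and set $\sigma(u)=\sum_w u_w w$. Apply Lemma~\ref{lem:family} to $Q_{n-\ell}$ and list the resulting graphs, with repetitions if needed, as $H_w$, $w\in\F_2^b$. Let $G$ consist of all edges in the first $\ell$ directions, together with a copy of $H_{\sigma(u)}$ on $\{u\}\times Q_{n-\ell}$ for every $u$. Its maximum degree is at most
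\[
2n^{3/4}+\frac{15n}{\ln n}+1\le\frac{16n}{\ln n}.
\]

Given vertices $(u,x)$ and $(u',y)$, pick $w$ such that $H_w$ preserves the distance between $x$ and $y$. Flipping the coordinate of $u$ indexed by $\sigma(u)+w$ takes us to a vertex $(u'',x)$ with $\sigma(u'')=w$. From there we walk to $(u'',y)$ in $\dist_{Q_{n-\ell}}(x,y)$ steps, and then to $(u',y)$ in at most $\dist_{Q_\ell}(u,u')+1$ steps. The total exceeds the distance in $Q_n$ by at most $2$.
\end{proof}

\section{Concluding remarks and open questions}\label{sec:concl}

We have not tried to optimize the constant in Theorem~\ref{thm:main}. When $n\ge4$ is a power of two, all blocks have size $2$ and the same graph has maximum degree at most $12$. On the other hand, a connected graph on $2^n$ vertices with maximum degree $2$ has diameter at least $2^{n-1}$, so degree $3$ is necessary for $n\ge3$.

\begin{question}
For large $n$, does $Q_n$ have a spanning subgraph of diameter $n$ and maximum degree $3$?
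\end{question}

For fixed $k\ge 1$ and large $n$, Theorem~\ref{thm:main2} and the lower bound of~\cite{AHK} give
\[
e^{-4k}\le \frac{\ln n}{n}\,\Delta_{2k,\infty}(n)\le16.
\]
It remains to understand how the middle expression depends on $k$. Also, unlike the spanners of~\cite{AHK,NSSW} and the graph in Section~\ref{sec:main}, our spanner involves a random choice, and an equally short explicit construction would be welcome.

\end{document}
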